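\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\begin{document}
\title[Index of FIO on Lie groupoids]{The index of Fourier integral operators on Lie groupoids}
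\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an index theorem for Fourier integral operators on any Lie groupoid $G$ with compact unit space. A conic Lagrangian bisection of $T^*G$ determines a principal $G$-bundle over a compact manifold. We show that the index in $K_0(C^*(G))$ of an elliptic operator quantizing the bisection is the index of a Dirac operator on this bundle. For pair groupoids this is the Atiyah--Weinstein formula, which receives a short new proof. We then consider finite sums of Fourier integral operators whose bisections run through a discrete group, and we compute their index on the whole range of the Baum--Connes map. This solves the index problem for such sums when the group has the Haagerup property or acts amenably. We end with examples, including foliations and manifolds with corners.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
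\tableofcontents

\section{Introduction}

Elliptic Fourier integral operators are the quantizations of homogeneous canonical transformations. On closed manifolds they are Fredholm, and Weinstein asked for their index \cite{We1}. The answer conjectured by Atiyah and Weinstein \cite{We2}, now a theorem, is that one should glue the two cotangent ball bundles by means of the transformation and take the index of a Dirac operator on the resulting closed manifold.

Lescure and Vassout \cite{LV} have built a calculus of Fourier integral operators on an arbitrary Lie groupoid $G$, with foliations and singular spaces in view. In their calculus, the canonical transformations are the conic Lagrangian bisections $\Lambda$ of the symplectic groupoid $T^*G\rightrightarrows A^*G$. The operators of order zero attached to $\Lambda$ are multipliers of $C^*(G)$, and the elliptic ones are invertible modulo $C^*(G)$. They therefore have an index in $K_0(C^*(G))$.

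The first question is to compute this index. Here $K_0(C^*(G))$ has in general no cohomological description, and the manifolds on which the operators act are not compact. Nevertheless the Atiyah--Weinstein picture remains exactly right. The bisection glues two copies of the ball bundle of $A^*G$ into a compact manifold $X_\Lambda$. Its projection to $G$ is the clutching function of a principal $G$-bundle $P_\Lambda\to X_\Lambda$. The fibers of $P_\Lambda$ over the unit space are spin$^c$ because $\Lambda$ is Lagrangian, and the symbol of an elliptic operator $U$ clutches a vector bundle $E_U$ over $X_\Lambda$. We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro1}
 \Ind U=\Ind\big(D_{P_\Lambda}\otimes E_U\big)\quad\text{in }K_0(C^*(G)).
\end{equation}
This holds in the full $C^*$-algebra, torsion included, with no assumption of properness or amenability. In particular $\Ind U$ is the image of an explicit cycle under the Baum--Connes map, and the index formulas known for Dirac operators on groupoids now apply to Fourier integral operators.

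Single operators do not form an algebra, and this leads to a second question. Let a discrete group $H$ act by Lagrangian bisections $\Lambda_h$, and consider finite sums $U=\sum_hU_h$, with $U_h$ attached to $\Lambda_h$. The symbol of $U$ lives in a noncommutative algebra $\Sigma$, a twisted crossed product of the cosphere bundle $Y$ of $AG$ by $H$. What is the index of $U$ when this symbol is invertible? The difficulty is that $H$ need not preserve any metric, so that there is no invariant Dirac operator on $Y$.

An invariant Dirac operator does exist on $N\times Y$ when $N$ is a proper spin$^c$ $H$-manifold. If $N$ is cocompact and of odd dimension, every class $u\in K^0_H(N\times Y)$ assembles to a symbol class $\alpha_N(u)\in K_1(\Sigma)$. We prove in Theorem \ref{thm:sums} that
\begin{equation}\label{eq:intro2}
 [\sigma(U)]=\alpha_N(u)\quad\Longrightarrow\quad \Ind U=u\otimes[D_Y]\otimes[D_N].
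\end{equation}
The right hand side is the index of a Dirac operator over the compact orbifold $(N\times Y)/H$, with coefficients in $C^*(G)$. The classes $\alpha_N(u)$ cover the range of the Baum--Connes map. Hence \eqref{eq:intro2} applies to every elliptic sum when $H$ has the Haagerup property, for instance when it is amenable or free, and also when $H$ acts amenably. We prove nothing about symbols outside that range.

Both formulas come from one construction. The cotangent spaces of the fibers of $G$ carry almost K\"ahler metrics which are conic at infinity. We couple their Dirac operator to the Liouville form. A wave packet transform identifies $C^*(G)$, up to compact operators, with the lowest Landau level of this operator. Under this transform a Fourier integral operator becomes a \emph{point transformation}, namely the canonical transformation itself. What remains is cutting and pasting. The norm estimates all reduce to the Schur test, which is why they are valid in the full $C^*$-algebra.

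For one operator on closed manifolds, \eqref{eq:intro1} is due to Epstein and Melrose \cite{EM}, in terms of a mapping torus, and to Leichtnam, Nest and Tsygan \cite{LNT}. Other proofs are in \cite{Ep,BLTW}. Families over a base are studied in \cite{Fam} for the contact degree and in \cite{CR} for Toeplitz operators. The pseudodifferential case on foliations is the theorem of Connes and Skandalis \cite{CS}. Perrot \cite{Pe} obtained local formulas in cyclic cohomology for operators built from diffeomorphisms on groupoids. Sums of quantized canonical transformations on closed manifolds were introduced by Savin, Schrohe and Sternin \cite{SSS}. Their index was compared with an algebraic index, for groups of polynomial growth, in \cite{SS}, and an algebraic index theorem is proved in \cite{GKN}. To our knowledge, \eqref{eq:intro1} is new for foliations, and \eqref{eq:intro2} is new in this generality even for closed manifolds.

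Section \ref{sec:prelim} fixes the notation and collects what we need from \cite{LV}. Wave packets are studied in Section \ref{sec:packets}, and the Dirac operator coupled to the Liouville form in Section \ref{sec:dirac}. The two index theorems are proved in Sections \ref{sec:index} and \ref{sec:sums}. Section \ref{sec:examples} contains the examples.

\bigskip\noindent{\bf Credits.} Several ideas are borrowed. The action of Fourier integral operators on wave packets goes back to C\'ordoba and Fefferman \cite{CF}, and the identification of pseudodifferential operators with Toeplitz operators to Boutet de Monvel and Guillemin \cite{BG}. The spectral gap of the Dirac operator is familiar from almost K\"ahler quantization \cite{BU,MM}, and its use on a complete manifold to compute Toeplitz indices from \cite{GH}. The cutting and pasting unitary is Bunke's \cite{Bu}. The comparison of connecting maps in Section \ref{sec:sums} adapts an argument of Baum, Douglas and Taylor \cite{BDT}.

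\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Hilbert modules and invariant kernels}

Throughout, $G\rightrightarrows M$ is a Hausdorff Lie groupoid and $M$ is compact. We write $G_x=s^{-1}(x)$ and $A=\ker ds|_M$, a bundle of rank $n\ge1$. Corners are allowed in $M$ but not in the $G_x$. The algebra $C^*(G)$ is the full one. Identities in its $K$-theory pass to the reduced one.

Fix a Euclidean metric on $A$. By right translation it gives Riemannian metrics on the $G_x$, which we use to trivialize densities. Fix $\epsilon>0$ so small that the normal charts $\exp_g:A_{r(g)}\to G_{s(g)}$ are embeddings, close to isometries, on the balls of radius $10\epsilon$. Since $M$ is compact, the transition maps between these charts have uniformly bounded derivatives.

\begin{defn}
A $G$-space is a manifold $P$ with a submersion to $M$, with fibers $P_x$, a free and proper right action of $G$, and an invariant family of smooth positive densities on the $P_x$.
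\end{defn}

Bundles and functions on $P/G$ are identified with their pull-backs to $P$. For a Hermitian bundle $E$, let $\cE(P,E)$ be the Hilbert $C^*(G)$-module obtained by completing $C_c^\infty(P,E)$ for
\[
 \langle u,u'\rangle(g)=\int_{P_{r(g)}}\langle u(z),u'(zg)\rangle\,dz .
\]
Thus $\cE(G)=C^*(G)$. We write $\equiv$ for equality modulo compact operators. An adjointable operator which is invertible modulo compact operators has an index in $K_0(C^*(G))$. The index is additive under composition, is invariant under compact perturbations, and vanishes on invertible and on selfadjoint operators.

For an invariant kernel $k$ on $P\times_MP$, set
\[
 \|k\|_1=\max\Big(\sup_z\int|k(z,z')|\,dz',\ \sup_{z'}\int|k(z,z')|\,dz\Big).
\]
By \cite{MRW}, the compact operators on $\cE(P)$ form the full $C^*$-algebra of the groupoid $(P\times_MP)/G$, whose norm is dominated by $\|\cdot\|_1$. This has two consequences, which we call the \emph{Schur test}.
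\begin{itemize}
\item A $\|\cdot\|_1$-limit $k$ of continuous kernels with support compact modulo $G$ defines a compact operator of norm at most $\|k\|_1$.
\item If $\|k\|_1<\infty$, and if $\beta k$ and $k\beta$ are such limits for all $\beta\in C_c(P/G)$, then $k$ defines an adjointable operator of norm at most $\|k\|_1$.
\end{itemize}
The test also applies with coefficients in bundles, and to kernels between two $G$-spaces, by taking their disjoint union.

If $P/G$ is compact, an invariant Dirac operator $D$ on the fibers of $P$ is regular and selfadjoint, with compact resolvent \cite{Va}. In the graded case $\Ind D$ means the index of $D^+$, defined on its domain with the graph inner product.

\subsection{Canonical transformations and their quantizations}

Our main $G$-space is
\[
 W=\bigcup_{x\in M}T^*G_x=\{(g,\xi)\ ;\ g\in G,\ \xi\in A^*_{r(g)}\},\qquad W/G=A^*.
\]
Its fibers carry the Liouville form $\lambda$, the symplectic form $\omega=d\lambda$ and the Liouville density. We denote by $\dot W$ the complement of the zero section, and we put $\widetilde Y=\dot W/\RR_+^*$ and $Y=\widetilde Y/G$.

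Let $M_0,M_1$ be open and closed subsets of $M$. The main case is $M_0=M_1=M$; the general one covers operators between two different manifolds. An index $j$ on $A^*$, $W$ or $Y$ denotes the part lying over $M_j$.

\begin{defn}
A canonical transformation from $M_0$ to $M_1$ is a conic Lagrangian submanifold $\Lambda\subset T^*G\setminus0$ which the source and target maps of $T^*G$ send diffeomorphically onto $A_0^*\setminus0$ and $A_1^*\setminus0$ respectively.
\end{defn}

These are invertible $G$-relations in the sense of \cite[Section 4]{LV}. For $\xi\in A_0^*\setminus0$, consider the element of $\Lambda$ with source $\xi$. Let $\kappa(\xi)$ be its target and $\gamma(\xi)\in G$ its base point. We get a homogeneous equivariant diffeomorphism
\[
 \chi:\dot W_0\longrightarrow\dot W_1,\qquad\chi(g,\xi)=(\gamma(\xi)g,\kappa(\xi)).
\]

Let $E_j\to M_j$ be Hermitian bundles and $\cE_j=\cE(r^{-1}(M_j),E_j)$. We denote by $I(\Lambda)$ the space of compactly supported classical Fourier integral $G$-operators from $E_0$ to $E_1$ which are attached to $\Lambda$ and have order $0$ on the fibers. We use the following results of \cite[Sections 4 and 5]{LV}.
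\begin{enumerate}
\item An element $U$ of $I(\Lambda)$ is a smooth equivariant family of ordinary Fourier integral operators $U_x$ on the $G_x$, whose canonical relations are given by the graph of $\chi$. In particular $\chi^*\lambda=\lambda$.
\item $I(\Lambda')I(\Lambda)\subset I(\Lambda'\Lambda)$ and $I(\Lambda)^*=I(\Lambda^{-1})$.
\item $U$ extends to an adjointable operator $\cE_0\to\cE_1$, which is compact if the principal symbol of $U$ vanishes.
\end{enumerate}
We call $U$ elliptic if its principal symbol is invertible. Then $U^*U$ and $UU^*$ are elliptic pseudodifferential $G$-operators, so that $\Ind U\in K_0(C^*(G))$ is defined.

\section{Wave packets on Lie groupoids}\label{sec:packets}

We use a parameter $R\ge1$. For $w=(g,\xi)\in W$ we put
\[
 \mu=\mu(w)=(R^2+|\xi|^2)^{1/2}.
\]
Unless $R$ is said to be fixed, all estimates are uniform in $w$ and $R$. An operator depending on $R$ is \emph{small} if it is compact and its norm tends to $0$ as $R\to\infty$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

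\subsection{Families of packets}

\begin{defn}
A packet at $w=(g,\xi)$ is a smooth function $\psi$ on $G_{s(g)}$ supported within distance $\epsilon$ of $g$. Its profile is the function $f$ defined by
\[
 \psi(\exp_gv)=\mu^{n/4}e^{i\xi\cdot v}f(\mu^{1/2}v).
\]
A continuous invariant family $(\psi_w)_{w\in W}$ of packets is $O(\mu^{-\delta})$ if the functions $\mu^\delta f_w$ are bounded in the Schwartz space.
\end{defn}

Profiles may be computed in other charts with uniformly bounded transition maps. A change of chart composes $f$ with a bi-Lipschitz map with bounded derivatives. It also multiplies $f$ by $e^{i\Phi}$, where $\Phi(y)=O(|y|^2)$ is real and has polynomially bounded derivatives. The classes $O(\mu^{-\delta})$ are unaffected.

\begin{lem}\label{lem:packets}
Let $(\psi_w)$ be $O(1)$. Then $\Psi u=\int\psi_w\,u(w)\,dw$ defines an adjointable operator $\cE(W)\to\cE(G)$, bounded uniformly in $R$, and $\Psi\beta$ is compact for all $\beta\in C_0(A^*)$. If $(\psi_w)$ is $O(\mu^{-\delta})$ with $\delta>0$, then $\Psi$ is small.
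\end{lem}

\begin{proof}
The kernel of $\Psi^*\Psi$ is $\langle\psi_w,\psi_{w'}\rangle_{L^2(G_x)}$. It vanishes unless the base points are within $2\epsilon$ of each other. Write $w=(v,\eta)$ and $w'=(v',\eta')$ in the normal chart at either base point, and assume $\mu'=\mu(w')\le\mu$. After rescaling by $\mu^{1/2}$, the kernel is a Fourier transform evaluated at $\mu^{-1/2}(\eta-\eta')$. The function being transformed is a product of two profiles, and its Schwartz seminorms are $O(\langle\mu'^{1/2}(v-v')\rangle^{-m})$ for all $m$. Hence
\begin{equation}\label{eq:orth}
 |\langle\psi_w,\psi_{w'}\rangle|\le C_m\,\langle\mu'^{1/2}(v-v')\rangle^{-m}\,\langle\mu^{-1/2}(\eta-\eta')\rangle^{-m}.
\end{equation}
Where $\mu\le4\mu'$, the right hand side has bounded integral in each variable. Where $\mu\ge4\mu'$ we have $|\eta-\eta'|\ge c\mu$, so that it is $O(\mu^{-m/2})$, and the same is true.

For $\beta\in C_c(A^*)$, the operator $\Psi\beta$ has a continuous kernel with support compact modulo $G$. It is thus compact, and the Schur test gives $\|\Psi\beta\|^2\le C\sup|\beta|^2$. So $\Psi$ is bounded. For $u\in C_c^\infty(G)$, the function $w\mapsto\langle\psi_w,u\rangle$ decreases rapidly in $\xi$ and belongs to $\cE(W)$. So $\Psi$ is adjointable. For the last assertion, write $\Psi=\Psi'\mu^{-\delta}$, where $\Psi'$ comes from an $O(1)$ family.
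\end{proof}

\subsection{The Gaussian transform}

\begin{defn}
An admissible complex structure is a smooth invariant almost complex structure $J$ on the fibers of $W$, such that $\omega(\cdot,J\cdot)$ is a metric and $J$ is invariant under dilations outside a compact subset of $A^*$.
\end{defn}

The compatible complex structures at a point form a contractible space. So admissible structures exist, may be prescribed near infinity, and are all homotopic. Given $J$, we always work with its pull-back by $\xi\mapsto\xi/R$, which is equal to $J$ near infinity.

In the canonical coordinates $(v,\eta)$ of the normal chart at $g$, the space $T^{1,0}_w$ is the graph $\{\dot\eta=Z\dot v\}$ of a complex symmetric matrix $Z=Z(w)$ with $\im Z>0$. This matrix is smooth and homogeneous of degree one in $(\xi,R)\ne0$, $R\ge0$. Thus $\im Z\ge c\mu$ and $\partial_\xi^\alpha Z=O(\mu^{1-|\alpha|})$. Fix a radial cut-off $\theta$, equal to $1$ near $0$ and supported in $|v|\le\epsilon$. We set
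\begin{gather*}
 \phi_w(\exp_gv)=\pi^{-n/4}(\det\im Z)^{1/4}\,\theta(v)\,e^{i\xi\cdot v+\frac i2Zv\cdot v},\\
 Tu(w)=(2\pi)^{-n/2}\langle\phi_w,u\rangle .
\end{gather*}
For sections of a Hermitian bundle $E\to M$, we include in $\phi_w$ the parallel transport along rays for a fixed connection. By Lemma \ref{lem:packets}, $T:\cE(G,E)\to\cE(W,E)$ is adjointable and uniformly bounded, and $\beta T$ is compact for $\beta\in C_0(A^*)$.

\begin{lem}\label{lem:isometry}
The operator $T^*T-1$ is small.
\end{lem}

\begin{proof}
The kernel of $T^*T$ is $(2\pi)^{-n}\int\phi_w(g_1)\phi_w(g_2)^*\,dw$. Let $-e$ be the coordinate of $g_2$ in the normal chart at $g_1$, and put $v_j=\exp_g^{-1}g_j$. Then $v_1-v_2=\ell e$, with $\ell=\ell(g,g_1,g_2)$ smooth and invertible. The substitution $\eta={}^t\ell\xi$ turns the kernel into $(2\pi)^{-n}\int e^{i\eta\cdot e}b(e,\eta)\,d\eta$, where
\[
 b=\pi^{-n/2}\int(\det\im Z)^{1/2}\,e^{\frac i2(Zv_1\cdot v_1-\bar Zv_2\cdot v_2)}\,\theta(v_1)\theta(v_2)\,|\det\ell|^{-1}dg .
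\]
With coefficients in $E$ there is a further smooth factor, equal to $1$ at $e=0$.

The integrand is bounded by $C\mu^{n/2}e^{-c\mu(|v_1|^2+|v_2|^2)}$. A derivative in $\eta$ gains a factor $\mu^{-1}$, and a derivative in $e$ loses a factor $\mu^{1/2}$. At $e=0$, freezing the coefficients at $g=g_1$ leaves a Gaussian of integral $1$. This makes an error $O(\mu^{-1/2})$, whose derivatives in $\eta$ gain in the same way. Therefore
\[
 |\partial_\eta^\alpha(b-1)|\le C_\alpha\,\mu^{-1/2-|\alpha|}(1+\mu|e|).
\]
Cut the kernel of $T^*T-1$, which is supported in $|e|\le2\epsilon$, into dyadic pieces $\mu\sim2^jR$, $j\ge0$. By integration by parts, each piece is a continuous kernel bounded by $C_m\mu^{n-1/2}\langle\mu e\rangle^{-m}$. Their norms $\|\cdot\|_1$ add up to $O(R^{-1/2})$.
\end{proof}

\subsection{Action of Fourier integral operators}

Here $R$ is fixed. The profiles at $w$ belong to $\cH_\xi=L^2(A_{r(g)})$. The rescaled coordinates
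\begin{equation}\label{eq:chart}
 z=(q,p)=\big(\mu^{1/2}v,\ \mu^{-1/2}(\eta-\xi)\big)
\end{equation}
identify $T_wW_x$ symplectically with $T^*A_{r(g)}$. Let $\Lambda$ be a canonical transformation. In these coordinates, $d\chi$ converges along each ray to a linear symplectic map. The metaplectic operators $\cH_\xi\to\cH_{\kappa(\xi)}$ of this map span a line. These lines form a Hermitian line bundle $L_\Lambda\to Y_0$.

Suppose that $J_0,J_1$ are admissible and that $\chi_*J_0=J_1$ near infinity. Along each ray, the profile of $\phi_w$ converges to a normalized Gaussian. A metaplectic operator sends the Gaussian of a complex structure to a multiple of the Gaussian of the transported structure. So $L_\Lambda$ has a unique unit section $\sigma_{J_0}$ which sends the Gaussians of $J_0$ to those of $J_1$.

\begin{prop}\label{prop:fio}
Let $U\in I(\Lambda)$.
\begin{enumerate}
\item There is a smooth section $\sigma(U)$ of $L_\Lambda\otimes\Hom(E_0,\kappa^*E_1)$ with the following property. If $(\psi_w)$ is $O(1)$, with profiles $f_w$, and $\xi$ is large, then $U\psi_w$ is the sum of a packet at $\chi(w)$ with profile
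\[
 \sigma(U)f_w+O(\mu^{-1/2})
\]
and of a function which is $O(\mu^{-\infty})$ and supported at bounded distance. Up to an isomorphism of line bundles, $\sigma(U)$ is the principal symbol of $U$. Moreover $\sigma(U'U)=\sigma(U')\sigma(U)$ and $\sigma(U^*)=\sigma(U)^*$.
\item Assume $\chi_*J_0=J_1$ near infinity and write $\sigma(U)=\sigma_{J_0}\otimes a$. Define $V_a$ by $(V_au)(\chi(w))=a(w)u(w)$ for large $\xi$, with any cut-off near the zero section. Then
\begin{equation}\label{eq:intertwine}
 T_1U\equiv V_aT_0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) By invariance we may take $g\in M$. Since $Y_0$ is compact, it suffices to work near one ray. By \cite[Proposition 25.3.3]{Ho}, with $x$ as a smooth parameter, there are coordinates near $g$ and $\gamma(\xi)$ in which, microlocally near this ray,
\[
 U_x\psi(v)=(2\pi)^{-n}\int e^{i\varphi(v,\eta)}b(v,\eta)\widehat\psi(\eta)\,d\eta .
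\]
Here $\varphi$ is a homogeneous generating function of $\chi$, $\det\varphi''_{v\eta}\ne0$, and $b$ is a classical symbol of order $0$, with leading part $b_0$. The rest of $U$ contributes $O(\mu^{-\infty})$, because $\psi_w$ is microlocalized at $w$.

Put the origins at $g$ and $\gamma(\xi)$. Then $\varphi'_\eta(0,\xi)=0$ and $\varphi'_v(0,\xi)=\kappa(\xi)$, and $\varphi(0,\xi)=0$ by Euler's identity. The profile of $U\psi_w$ is therefore
\begin{equation}\label{eq:profile}
 (2\pi)^{-n}\int e^{i\Phi(y,\zeta)}\,b(\mu^{-1/2}y,\xi+\mu^{1/2}\zeta)\,\widehat f_w(\zeta)\,d\zeta,
\end{equation}
where $\Phi=\varphi_2(y,\zeta)+O(\mu^{-1/2}|(y,\zeta)|^3)$ and $\varphi_2$ is the quadratic part of $\varphi$ at $(0,\xi/|\xi|)$. Up to $O(\mu^{-\infty})$ we may restrict to $|y|,|\zeta|\le c\mu^{1/2}$. If $c$ is small, then on this set all convex combinations of $\Phi$ and $\varphi_2$ have bounded derivatives of order at least two, and their gradient in $\zeta$ has length at least $c'|y|-C|\zeta|$. Integration by parts in $\zeta$ then shows that \eqref{eq:profile} differs, by $O(\mu^{-1/2})$ in the Schwartz space, from
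\[
 b_0(0,\xi)\,(2\pi)^{-n}\int e^{i\varphi_2(y,\zeta)}\widehat f_w(\zeta)\,d\zeta .
\]
The last integral is a nonzero multiple of a metaplectic operator of $d\chi$, applied to $f_w$.

Returning to normal charts acts on profiles, up to $O(\mu^{-1/2})$, by a linear substitution and a quadratic phase factor. This is a multiple of the metaplectic operator of the change of canonical coordinates. We thus obtain $\sigma(U)$. Locally it is $b_0$ times a frame of $L_\Lambda$, which identifies it with the principal symbol. The rules for products and adjoints follow from the defining property.

(2) Apply (1) to $U^*$. We get $U^*\phi_{\chi(w)}=\phi_w\,a(w)^*$, up to a family of packets which is $O(\mu^{-1/2})$ and a kernel which is $O(\mu^{-\infty})$. These two remainders give compact operators, by Lemma \ref{lem:packets} and by the Schur test. Since $\chi$ preserves the Liouville density, we conclude that $U^*T_1^*\equiv T_0^*V_a^*$.
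\end{proof}

\section{The Dirac operator coupled to the Liouville form}\label{sec:dirac}

Let $J$ be admissible and let $E\to M$ be Hermitian. Give the pull-back of $E$ to $A^*$ any Hermitian connection which is invariant under dilations near infinity, and pull it back by $\xi\mapsto\xi/R$ together with $J$. The fibers of $W$ are almost K\"ahler. Let $D$ be their spin$^c$ Dirac operator on
\[
 S=\Lambda^{0,*}\otimes E=S^+\oplus S^-,
\]
with the term $-i\lambda$ added to the connection. We regard $T$ as taking its values in $\Lambda^{0,0}\otimes E\subset S^+$.

\begin{lem}\label{lem:regular}
The closure of $D$ on $\cE(W,S)$ is regular and selfadjoint. The operators $\beta(D\pm i)^{-1}$ are compact for $\beta\in C_0(A^*)$.
\end{lem}

\begin{proof}
Let $\beta_k=\theta(\xi/k)$. The metric is comparable to $\mu\,dv^2+\mu^{-1}d\eta^2$, so $\|[D,\beta_k]\|\to0$. By doubling a large ball bundle we find a Dirac operator $D_k$, on a $G$-space with compact quotient, which agrees with $D$ near the support of $\beta_k$. For $u\in C_c^\infty(W,S)$ and $k$ large,
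\[
 (D\pm i)\beta_k(D_k\pm i)^{-1}u=u+[D,\beta_k](D_k\pm i)^{-1}u\longrightarrow u .
\]
So $D\pm i$ have dense range, which gives the first assertion. The second one follows from
\[
 \beta_k(D\pm i)^{-1}=(D_k\pm i)^{-1}\big(\beta_k+[D,\beta_k](D\pm i)^{-1}\big).\qedhere
\]
\end{proof}

\subsection{The flat model}

Fix $w$ and use the Darboux chart \eqref{eq:chart} on a ball $|z|\le c\mu^{1/2}$. There $\lambda=p\,dq+d(\xi\cdot v)$. We remove the exact term by writing sections as $e^{i\xi\cdot v}u(z)$. We trivialize $S$ by parallel transport along rays, for the connection without the term $-i\lambda$. As functions of $\mu^{-1/2}z$, the complex structure and this connection have uniformly bounded derivatives. It follows that
\begin{equation}\label{eq:freeze}
 D=D_w+\sum_jO(\mu^{-1/2}|z|)\,\nabla_j+O(\mu^{-1/2}),\qquad\nabla=d-ip\,dq,
\end{equation}
where $D_w$ is the Dirac operator on $\RR^{2n}$ defined by $\nabla$ and the constant structure $J(w)$.

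Let $|z|$ be the norm given by $J(w)$, and let $\nu$ be the degree of forms. Then $D_w^2=\nabla^*\nabla-n+2\nu$, and Mehler's formula reads
\[
 e^{-tD_w^2}(z,0)=(4\pi\sinh t)^{-n}\,e^{t(n-2\nu)}\,e^{\frac i2p\cdot q-\frac14|z|^2\coth t}.
\]
As $t\to\infty$, this converges exponentially fast in the Schwartz space to
\[
 \Pi_w(z)=(2\pi)^{-n}e^{\frac i2p\cdot q-\frac14|z|^2}=(2\pi)^{-n}\langle\mathsf e_z,\mathsf e_0\rangle,
\]
acting on forms of degree $0$. Here $\mathsf e_0$ is the normalized Gaussian with matrix $Z(w)/\mu$, and $\mathsf e_z(y)=e^{ip\cdot(y-q)}\mathsf e_0(y-q)$. One computes
\[
 \nabla_{(\dot q,\dot p)}\overline{\mathsf e_z(y)}=i(\mu^{-1}\bar Z\dot q-\dot p)\cdot(y-q)\,\overline{\mathsf e_z(y)} .
\]
This vanishes on $T^{0,1}$, so $D_w\overline{\mathsf e_z(y)}=0$ and $D_w\Pi_w=0$. Consequently
\[
 k_w(z)=\int_0^\infty D_we^{-tD_w^2}(z,0)\,dt
\]
satisfies, for all $\alpha$ and $m$,
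\begin{equation}\label{eq:green}
 D_wk_w=\delta_0-\Pi_w,\qquad|\partial^\alpha k_w(z)|\le C_{\alpha,m}|z|^{1-2n-|\alpha|}\langle z\rangle^{-m}.
\end{equation}

\subsection{The lowest Landau level}

\begin{prop}\label{prop:parametrix}
There is an adjointable operator $Q$ on $\cE(W,S)$, bounded uniformly in $R$, such that $T$ and $Q$ take their values in $\Dom D$ and the operators $DT$ and $DQ+TT^*-1$ are small.
\end{prop}

\begin{proof}
Let $w'=(v',\eta')$ have coordinate $z=(q,p)$ in the chart at $w$. The phase of $\phi_{w'}$ vanishes at $v'$, with differential $\eta'$. By Taylor's formula, the profile of $e^{i\xi\cdot v'}\phi_{w'}$, computed at $w$, is
\begin{equation}\label{eq:taylor}
 b\,\exp\Big(ip\cdot(y-q)+\tfrac i2\widetilde Z(y-q)\cdot(y-q)\Big).
\end{equation}
Here $b$ and $\widetilde Z$ are functions of $\mu^{-1/2}(z,y)$ with bounded derivatives, and the imaginary part of the phase is at least $c|y-q|^2$. Replacing $b$ and $\widetilde Z$ by their values at $0$ gives $\mathsf e_z$.

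At $z=0$, the function \eqref{eq:taylor} and its first derivatives in $z$ thus differ from those of $\mathsf e_z$ by $O(\mu^{-1/2})$ in the Schwartz space. By \eqref{eq:freeze} and $D_w\overline{\mathsf e_z}=0$, the operator $DT$ is the adjoint of an operator given by an $O(\mu^{-1/2})$ family of packets. It is small by Lemma \ref{lem:packets}.

Define kernels
\[
 Q(w',w)=\theta'(\mu^{-1/2}z)\,e^{i\xi\cdot v'}k_w(z),\qquad
 \Pi(w',w)=\theta'(\mu^{-1/2}z)\,e^{i\xi\cdot v'}\Pi_w(z),
\]
where $\theta'$ is a radial cut-off, equal to $1$ near $0$, with small support. On their support $\mu(w')$ is comparable to $\mu$, and the charts at $w$ and $w'$ are uniformly comparable. So $Q$ is uniformly bounded, by \eqref{eq:green} and the Schur test. By \eqref{eq:freeze} and \eqref{eq:green}, the kernel of $DQ+\Pi-1$ is
\[
 O\big(\mu^{-1/2}|z|^{1-2n}\langle z\rangle^{-m}\big).
\]
Indeed the coefficients of $\nabla_j$ in \eqref{eq:freeze} vanish at $z=0$, which keeps the singularity integrable. Hence $DQ+\Pi-1$ is small.

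Next, \eqref{eq:taylor} differs from $\mathsf e_z$ by $O(\mu^{-1/2}\langle z\rangle)$ in $L^2$. So the kernel of $TT^*-\Pi$ is $O(\mu^{-1/2}\langle z\rangle)$ in the chart. By \eqref{eq:orth} it is also $O(\langle z\rangle^{-m})$ for all $m$, and hence it is $O(\mu^{-1/4}\langle z\rangle^{-m})$ for all $m$. Outside the chart, \eqref{eq:orth} bounds it by $C_m(\mu(w)+\mu(w'))^{-m}$. Thus $TT^*-\Pi$ is small.

Finally, $Q$ preserves smooth compactly supported sections, and $T$ maps such sections to smooth rapidly decreasing ones. These lie in $\Dom D$. The assertion on domains follows because $D$ is closed and $DQ$, $DT$ are bounded.
\end{proof}

\begin{thm}\label{thm:landau}\
\begin{enumerate}
\item For $R$ large, the operator
\[
 \cB:\Dom D^-\oplus\cE(G,E)\longrightarrow\cE(W,S^+),\qquad\cB(u,u')=D^-u+Tu',
\]
is an isomorphism of Hilbert modules.
\item For each $R$ there is $c>0$ such that $f(D)\equiv f(0)\,TT^*$ for every continuous function $f$ supported in $[-c,c]$.
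\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:isometry} and Proposition \ref{prop:parametrix},
\[
 \begin{pmatrix}D&T\\T^*&0\end{pmatrix}\begin{pmatrix}Q&T\\T^*&0\end{pmatrix}
 =\begin{pmatrix}1&0\\T^*Q&1\end{pmatrix}+\text{a small operator}.
\]
Since $T^*Q$ is uniformly bounded, the right hand side is invertible for large $R$. The first matrix is therefore surjective. Being selfadjoint, it is bijective. It is odd if $\cE(G,E)$ is declared odd, and $\cB$ is one of its two halves.

(2) Since $DT$ is compact, $(D\pm i)^{-1}T\equiv(\pm i)^{-1}T$. Hence $f(D)T\equiv f(0)T$ for all $f\in C_0(\RR)$. Choose $c$ with $c\|Q\|<1$, and $f_1\in C_c(\RR)$ real with $|f_1|\le c$ and $f_1(t)=t$ on $[-c,c]$. Let $f$ be supported in $[-c,c]$ and put $K=f(D)(1-TT^*)$. Using $T^*f_1(D)\equiv0$, we get
\[
 K\equiv f(D)DQ=f(D)f_1(D)Q\equiv Kf_1(D)Q .
\]
As $1-f_1(D)Q$ is invertible, $K\equiv0$. So $f(D)\equiv f(D)TT^*\equiv f(0)TT^*$.
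\end{proof}

\section{The index of a Fourier integral $G$-operator}\label{sec:index}

\subsection{The cycle attached to an elliptic symbol}

Let $\Lambda$ be a canonical transformation from $M_0$ to $M_1$, and let $U\in I(\Lambda)$ be elliptic. Choose admissible structures with $\chi_*J_0=J_1$ near infinity, and write $\sigma(U)=\sigma_{J_0}\otimes a$. Thus $a:E_0\to\kappa^*E_1$ is an isomorphism over $Y_0$. Explicitly,
\[
 a(w)=\lim_{t\to\infty}\langle\phi_{\chi(tw)},U\phi_{tw}\rangle .
\]

Let $\Omega_0\subset W_0$ be a closed ball bundle of large radius, and let $\Omega_1\subset W_1$ be the domain bounded by $\chi(\partial\Omega_0)$. We set
\[
 P_\Lambda=\Omega_0\cup_\chi(-\Omega_1),\qquad X_\Lambda=P_\Lambda/G,\qquad E_U=E_0\cup_aE_1 .
\]
Then $P_\Lambda$ is a $G$-space with fibers of dimension $2n$, the manifold $X_\Lambda$ is compact, and $E_U$ is a vector bundle over $X_\Lambda$.

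The fibers of $P_\Lambda$ are spin$^c$. On $\Omega_0$ the spinor bundle is that of $J_0$. On $\Omega_1$ it is that of $J_1$, with the grading and the sign of the Clifford multiplication reversed. The two are glued by $\chi$ followed by Clifford multiplication by the unit normal. We denote by $D_{P_\Lambda}\otimes E_U$ the twisted Dirac operator. Its index does not depend on the choices made, since any two choices are homotopic.

\subsection{The index theorem}

\begin{thm}\label{thm:main}
Let $G$ be a Lie groupoid with compact unit space, $\Lambda$ a canonical transformation and $U\in I(\Lambda)$ an elliptic operator. Then
\[
 \Ind U=\Ind\big(D_{P_\Lambda}\otimes E_U\big)\quad\text{in }K_0(C^*(G)).
\]
\end{thm}

\begin{proof}
We first compose $U$ with a selfadjoint pseudodifferential operator with symbol $(a^*a)^{-1/2}$. This changes neither side, and so we may assume that $a$ is unitary. Choose connections on $E_0$ and $E_1$ which correspond under $a$ near infinity. Let $D_0,D_1$ be the operators of Section \ref{sec:dirac} on $W_0,W_1$. Fix $R$ so large that $\cB_0$ and $\cB_1$ are isomorphisms.

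Since $\chi^*\lambda=\lambda$, the pair $(\chi,a)$ identifies $(W_0,S_0,D_0)$ with $(W_1,S_1,D_1)$ near infinity. We make this identification and take $\partial\Omega_0$ inside the common region. Besides $P=P_\Lambda$, consider the double $P'=\Omega_1\cup(-\Omega_1)$. Modify the metric and the connection very near $\partial\Omega_0=\partial\Omega_1$ so that they are of product type. Gluing then produces Dirac operators $D_P$ and $D_{P'}$, and $D_P$ represents $D_{P_\Lambda}\otimes E_U$.

On the two halves of $P'$ we have $D_{P'}=D_1\oplus(-D_1)$. The map $\varepsilon(u,u')=i(u',-u)$ respects the gluing. It is an odd selfadjoint unitary which anticommutes with $D_{P'}$. So $D_{P'}+\varepsilon$ is invertible, and $\Ind D_{P'}=0$.

Choose a collar inside $\Omega_0$, lying in the common region and disjoint from the modification. It sits in each of the four spaces $W_0,W_1,P,P'$ and cuts each of them into two pieces. The inner pieces of $W_0$ and $P$ coincide, and so do those of $W_1$ and $P'$. The outer pieces of $W_0$ and $W_1$ coincide, and so do those of $P$ and $P'$. Let $\vartheta$ be a smooth invariant function, equal to $0$ on the inner pieces and to $\pi/2$ on the outer ones. The formula
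\[
 \Theta(u,u')=(u\sin\vartheta+u'\cos\vartheta,\ u\cos\vartheta-u'\sin\vartheta)
\]
defines an even unitary between the modules of spinors,
\[
 \Theta:\cE(W_0)\oplus\cE(P')\longrightarrow\cE(W_1)\oplus\cE(P).
\]
The difference $(D_1\oplus D_P)\Theta-\Theta(D_0\oplus D_{P'})$ is a bundle map supported in the collar. By Lemma \ref{lem:regular} it is compact on the domain. In particular $\Theta$ induces an adjointable isomorphism between the domains.

Near infinity $\Theta$ is the operator $V_a$, and $\beta T_0$ is compact when $\beta\in C_c(A_0^*)$. So \eqref{eq:intertwine} gives $\Theta\circ(T_0,0)\equiv(T_1U,0)$. Altogether,
\begin{equation}\label{eq:key}
 \Theta\circ\big(\cB_0\oplus D^-_{P'}\big)\equiv\big(\cB_1\oplus D^-_P\big)\circ(\Theta\oplus U)
\end{equation}
as operators on $\Dom(D_0^-\oplus D^-_{P'})\oplus\cE_0$. Taking indices, we obtain $0=-\Ind D_P+\Ind U$.
\end{proof}

The pair $(P_\Lambda,E_U)$ is a geometric cycle for $G$ in the sense of Baum and Connes \cite[Chapter II]{Co}. Theorem \ref{thm:main} says that $\Ind U$ is its image under the assembly map.

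\section{Sums of Fourier integral $G$-operators}\label{sec:sums}

Let $H$ be a countable group. Let $h\mapsto\Lambda_h$ be a homomorphism, not necessarily injective, to the group of canonical transformations from $M$ to $M$. Then $H$ acts on $\dot W$ by the maps $\chi_h$, which commute with $G$. It therefore acts on $\widetilde Y$ and $Y$. All crossed products are the maximal ones.

\subsection{The symbol algebra}

Composition and adjunction of metaplectic operators make $\bigoplus_hC(Y,L_{\Lambda_h})$ an involutive algebra. Let $\Sigma$ be its enveloping $C^*$-algebra. If $H$ is represented by unitary Fourier integral operators, their symbols identify $\Sigma$ with $C(Y)\rtimes H$.

By Proposition \ref{prop:fio}, the map $\sum\sigma(U_h)\mapsto\sum U_h$ is a homomorphism from smooth symbols to the multipliers of $C^*(G)$ modulo $C^*(G)$. It is contractive on each summand, because $U_h^*U_h$ is pseudodifferential. So it extends to $\Sigma$, and by pull-back it defines an extension
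\begin{equation}\label{eq:ext}
 0\longrightarrow C^*(G)\longrightarrow\mathfrak F\longrightarrow\Sigma\longrightarrow0 .
\end{equation}

\begin{defn}
A finite sum $U=\sum_hU_h$, where $U_h$ is a square matrix over $I(\Lambda_h)$, is elliptic if $\sigma(U)=\sum_h\sigma(U_h)$ is an invertible matrix over $\Sigma$.
\end{defn}

In that case $\Ind U=\partial[\sigma(U)]$, where $\partial:K_1(\Sigma)\to K_0(C^*(G))$ is the connecting map of \eqref{eq:ext}.

\subsection{The index of assembled symbols}

Let $N$ be a manifold of odd dimension with a proper cocompact action of $H$ and an equivariant spin$^c$ structure. Put
\[
 \cC=C_0(N)\rtimes H,\qquad\cA=C_0(N\times Y)\rtimes H,\qquad K^0_H(N\times Y)=K_0(\cA).
\]
These algebras are nuclear. We denote by $\delta_h$ their canonical unitary multipliers. The Dirac operator of $N$ defines a class $[D_N]\in KK_1(\cC,\CC)$.

Since $H$ acts properly on $N\times Y$, we can average a metric and take a polar decomposition. This gives a smooth family $(J_t)_{t\in N}$ of compatible complex structures on the fibers of $\dot W$, invariant under $G$ and under dilations, such that $\chi_{h*}J_t=J_{ht}$. Likewise there is an $H$-invariant positive function $\rho$ on $N\times(A^*\setminus0)$ which is homogeneous of degree one. These choices have two consequences.

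First, the fibers of $\widetilde Y$, seen as the hypersurfaces $\rho=1$, carry a family of spin$^c$ Dirac operators. It is parametrized by $N$ and invariant under $H\times G$. By descent it defines a class
\[
 [D_Y]\in KK_1\big(\cA,\cC\otimes C^*(G)\big).
\]
The usual conventions for odd Kasparov classes and connecting maps differ by universal signs. We absorb these into the orientation of the fibers of $\widetilde Y$.

Second, we get unit sections $\sigma_{h,t}=\sigma_{J_t}$ of $L_{\Lambda_h}$. By their uniqueness, $\sigma_{h',ht}\,\sigma_{h,t}=\sigma_{h'h,t}$. Hence there is a homomorphism
\[
 \Delta:\cA\longrightarrow\cC\otimes\Sigma,\qquad\Delta(\delta_hf)=\delta_h\cdot\big(t\mapsto\sigma_{h,t}\,f(t,\cdot)\big).
\]
We define
\[
 \alpha_N:K^0_H(N\times Y)\longrightarrow K_1(\Sigma),\qquad\alpha_N(u)=\Delta_*(u)\otimes_\cC[D_N].
\]

\begin{thm}\label{thm:sums}
For every $u\in K^0_H(N\times Y)$ we have
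\[
 \partial\,\alpha_N(u)=u\otimes_\cA[D_Y]\otimes_\cC[D_N]\quad\text{in }K_0(C^*(G)).
\]
\end{thm}

Dirac classes are multiplicative under submersions \cite{CS,HS}. So the right hand side is the index of the $G$-invariant Dirac operator, twisted by $u$, on the orbifolds $(N\times\widetilde Y_x)/H$.

\begin{proof}
Write $B=\cC\otimes C^*(G)$. Tensor \eqref{eq:ext} with $\cC$ and pull it back by $\Delta$. This gives an extension $0\to B\to\mathfrak F_N\to\cA\to0$, with connecting map $\partial_N$. Connecting maps commute with the product by $[D_N]$, so it is enough to show that
\begin{equation}\label{eq:toshow}
 \partial_Nu=u\otimes_\cA[D_Y]\quad\text{in }K_1(B).
\end{equation}

\emph{Step 1: a Kasparov module.} Extend $J_t$ from $\{\rho\ge1\}$ to an admissible structure on $W$, smoothly in $t$ but not equivariantly. We apply Sections \ref{sec:packets} and \ref{sec:dirac} with $R=1$ to the groupoid $N\times G$, over compact pieces of $N$. We obtain operators $D=(D_t)$ and $T=(T_t)$ on modules over $C_0(N)\otimes C^*(G)$. The compactness statements of those sections hold after multiplication by any element of $C_0(N)$; we say that they hold \emph{locally}. We replace $T$ by $T\min(1,(T^*T)^{-1/2})$. This is locally a compact perturbation, and it makes $T$ a contraction.

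Let $c$ be a continuous positive function on $N$, so small that Theorem \ref{thm:landau}(2) applies with the constant $c(t)$ near each $t$. Put $F=D/\max(c,|D|)$. By that theorem and Proposition \ref{prop:parametrix}, we have locally
\begin{equation}\label{eq:F}
 1-F^2\equiv TT^*,\qquad FT\equiv0 .
\end{equation}
The same theorem shows that decreasing $c$ changes $F$ locally by a compact operator.

Let $\cF=\cE(N\times W,S)\otimes_{C_0(N)}\cC$. This is a graded Hilbert $B$-module, on which $F$ acts, and $T$ gives an operator $B\to\cF^+$. Consider the cone extension
\[
 0\longrightarrow\cA_0=\cA\otimes C_0(1,\infty)\longrightarrow\overline\cA=\cA\otimes C_0(1,\infty]\longrightarrow\cA\longrightarrow0,
\]
with connecting map $\partial_0$. We identify $N\times Y\times(1,\infty)$ with $\{\rho>1\}\subset N\times A^*$. Over this set $H$ acts on all our data and commutes with $D$. So $\overline\cA$ acts on $\cF$ by
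\[
 \pi(\delta_hf)(e\otimes\delta_k)=h_*(fe)\otimes\delta_{hk}.
\]

Suppose that $f$ is smooth, compactly supported in $N\times Y\times(1,\infty]$ and independent of $\rho$ near infinity. The commutator of $D$ with $\pi(\delta_hf)$ is given by Clifford multiplication by $df$, which is $O(\mu^{-1/2})$. By Lemma \ref{lem:regular} it becomes compact after composition with $(D\pm i)^{-1}$. The integral formula of Baaj and Julg \cite{BJ} then shows that $\pi(\delta_hf)$ commutes, modulo compact operators, with every continuous function of $D$ on $[-\infty,\infty]$. Since locally $c$ may be replaced by a smaller constant, we conclude that
\begin{equation}\label{eq:comm}
 [F,\pi(a)]\equiv0\qquad(a\in\overline\cA).
\end{equation}
For $a\in\cA_0$ we also have $\pi(a)(1-F^2)\equiv0$.

Thus $(\cF,F)$ defines a class $[F]\in KK_0(\cA_0,B)$. By construction, this is the Dirac class of the family of open spin$^c$ manifolds $\widetilde Y_x\times(1,\infty)$. Such a class does not depend on the metric, on the connection or on the extension to a complete manifold. It is therefore the exterior product of $[D_Y]$ with the Dirac class of the interval. Bott periodicity gives
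\begin{equation}\label{eq:bott}
 \partial_0u\otimes_{\cA_0}[F]=u\otimes_\cA[D_Y].
\end{equation}

\emph{Step 2: the two extensions are intertwined.} For $a\in\overline\cA$, let $\hat a\in\mathfrak F_N$ be any element with the same image in $\cA$. It acts on $B$ as a multiplier. We claim that
\begin{equation}\label{eq:hat}
 T\hat a\equiv\pi(a)T,\qquad(1-T^*T)\hat a\equiv0 .
\end{equation}
It suffices to check this for $a=\delta_hf$ with $f$ as above. Then $\hat a=\delta_h\cdot(t\mapsto U_t)$, where $U_t\in I(\Lambda_h)$ has symbol $\sigma_{h,t}f(t,\cdot,\infty)$. The first relation reads $T_{ht}U_t\equiv\chi_{h*}f(t,\cdot)T_t$, which is \eqref{eq:intertwine}. The second one is Lemma \ref{lem:isometry}.

Now add a summand $B$ to $\cF^+$, on which $\pi$ and $F$ are zero, and replace $T$ by the isometry $(T,(1-T^*T)^{1/2})$. This affects none of \eqref{eq:comm}, \eqref{eq:bott} and \eqref{eq:hat}. From \eqref{eq:F} and \eqref{eq:hat} we get
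\begin{equation}\label{eq:rel}
 T\hat aT^*\equiv\pi(a)(1-F^2),\qquad\pi(a)F(1-F^2)\equiv0 .
\end{equation}

\emph{Step 3: comparison of the connecting maps.} Let $\cR$ be the $C^*$-algebra of even operators on $\cF$ which commute with $F$ modulo compact operators. Let $\cR_0$ be the ideal of those $x\in\cR$ for which $x(1-F^2)\equiv0$. Then $(\cF,F)$ is a Kasparov module over $\cR_0$, and it defines a map $F_*:K_1(\cR_0)\to K_1(B)$.

By \eqref{eq:comm} and \eqref{eq:rel}, there are two morphisms of pairs
\[
 \pi:(\overline\cA,\cA_0)\longrightarrow(\cR,\cR_0),\qquad T(\cdot)T^*:(\mathfrak F_N,B)\longrightarrow(\cR,\cR_0).
\]
They induce the same map $\cA\to\cR/\cR_0$, because $\pi(a)-T\hat aT^*\equiv\pi(a)F^2\in\cR_0$. By naturality, $\partial_0u$ and $\partial_Nu$ have the same image in $K_1(\cR_0)$. We apply $F_*$ to this image. From $\partial_0u$ we obtain the left hand side of \eqref{eq:bott}. From $\partial_Nu$ we obtain $\partial_Nu$ itself, since $T(\cdot)T^*$ embeds $B$ as a corner of the compact operators on $\cF^+$. This proves \eqref{eq:toshow}.
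\end{proof}

\subsection{Which symbols are assembled}

The group $H$ acts projectively on the Hilbert bundle $\cH\to Y$, through the lines $L_{\Lambda_h}$. It therefore acts on the algebra $\cW=C(Y,\cK(\overline\cH))$. If $\ell$ is a unit vector of $L_{\Lambda_h}$, the element $\bar\ell\otimes\ell$ does not depend on $\ell$. These elements identify $\cW\rtimes H$ with the compact operators on $C(Y,\overline\cH)\otimes_{C(Y)}\Sigma$. Thus $K_1(\Sigma)=K_1(\cW\rtimes H)$ is the target of a Baum--Connes map.

\begin{prop}\label{prop:range}
Every element in the range of the Baum--Connes map $K_1^{\mathrm{top}}(H;\cW)\to K_1(\Sigma)$ is of the form $\alpha_N(u)$.
\end{prop}

\begin{proof}
Such an element comes from $KK^H_1(C_0(K),\cW)$, for some proper cocompact simplicial $H$-complex $K$. We first show that $K$ maps equivariantly to a manifold $N$ as above.

By L\"uck and Oliver \cite[Section 2]{LO}, there is an equivariant Hermitian bundle over $K$, of some rank $m$, whose fibers are multiples of the regular representations of the stabilizers. Both $H$ and $U(m)$ act freely on its frame bundle $\mathrm{Fr}$. The finite $U(m)$-complex $\mathrm{Fr}/H$ is an equivariant neighborhood retract in a representation of $U(m)$. We may take this representation of the form $V\oplus\mathfrak u(m)\oplus\RR$, with $V$ complex. Double a smooth compact invariant neighborhood which retracts onto $\mathrm{Fr}/H$, pull back the covering $\mathrm{Fr}\to\mathrm{Fr}/H$, and divide by the free action of $U(m)$. The result is a proper cocompact $H$-manifold $N$ containing $K$. Its tangent bundle is stably the bundle associated with $V\oplus\RR$. So $N$ has odd dimension and is equivariantly spin$^c$.

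Our element thus comes from some $x\in KK_1^H(C_0(N),\cW)$. Kasparov's local dual Dirac element \cite[Section 4]{Ka} gives a class $\eta\in KK_1^H(C_0(N),C_0(N\times N))$ whose product with $[D_N]$ over the second factor is the identity. Up to sign, $x$ is therefore the product of $\eta\otimes x\in KK_0^H(C_0(N),C_0(N,\cW))$ with $[D_N]$. Assembly is natural in the coefficients. Hence the image of $x$ has the form
\[
 u\otimes j^H([D_N]\otimes1_\cW),\qquad u\in K_0(C_0(N,\cW)\rtimes H),
\]
where $j^H$ denotes descent.

The projections onto the Gaussians of the $J_t$ form an invariant field of rank one projections. They embed $\cA$ as a full corner in $C_0(N,\cW)\rtimes H$, so that $u\in K_0(\cA)$. Finally, $j^H([D_N]\otimes1_\cW)$ is the composite of $[D_N]\in KK_1(\cC,\CC)$ with the homomorphism to $\cC\otimes(\cW\rtimes H)$ which sends $\delta_h$ to $\delta_h\otimes\delta_h$. On the corner $\cA$, this homomorphism is Morita equivalent to $\Delta$.
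\end{proof}

The Baum--Connes map with coefficients is an isomorphism, for the maximal crossed product too, when $H$ has the Haagerup property \cite{HK}. The same holds when the action on $Y$ is amenable \cite{Tu,CEO}. We conclude:

\begin{cor}\label{cor:haagerup}
Assume that $H$ has the Haagerup property or acts amenably on $Y$. Then for every elliptic sum $U$ there are $N$ and $u$ such that $[\sigma(U)]=\alpha_N(u)$. For any such $N$ and $u$,
\[
 \Ind U=u\otimes_\cA[D_Y]\otimes_\cC[D_N].
\]
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Closed manifolds}

Let $G$ be the pair groupoid of a closed manifold $M=M_0\sqcup M_1$. Then $K_0(C^*(G))=\ZZ$, and each fiber of $P_\Lambda$ is $X_\Lambda$. Let $\cT\to X_\Lambda$ be the complex bundle obtained by gluing the tangent bundles of the two halves with $d\chi$. Theorem \ref{thm:main} becomes the Atiyah--Weinstein formula
\[
 \operatorname{ind}U=\int_{X_\Lambda}\ch(E_U)\Td(\cT).
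\]
For sums on a closed manifold $M$, Corollary \ref{cor:haagerup} gives the following answer to the index problem of \cite{SSS}.

\begin{cor}
Let a countable group $H$ act on $T^*M\setminus0$ by homogeneous symplectomorphisms. Assume that $H$ has the Haagerup property or acts amenably on $S^*M$. Let $U$ be an elliptic sum and write $[\sigma(U)]=\alpha_N(u)$. The Fredholm index of $U$ is the index of the Dirac operator, twisted by $u$, on the compact orbifold $(N\times S^*M)/H$. If $H$ is torsion free, then
\[
 \operatorname{ind}U=\int_{(N\times S^*M)/H}\ch(u)\,\Td(TN)\,\Td(\cT_N),
\]
where $\cT_N$ is the tangent bundle of $T^*M\setminus0$ with the complex structures $J_t$.
\end{cor}

For $H=\ZZ$ one can take $N=\RR$. The integral is then over the mapping torus, as in \cite{EM}, but the formula now applies to all elliptic sums.

\subsection{Foliations}

Let $G$ be the holonomy groupoid, assumed Hausdorff, of a foliation of a closed manifold, and let $M_0=M_1=M$. The fibers of $P_\Lambda$ project onto the leaves of a foliation of $X_\Lambda$. Its holonomy groupoid is $(P_\Lambda\times_MP_\Lambda)/G$, which is Morita equivalent to $G$. By Theorem \ref{thm:main} and \cite{CS}, the index of $U$ is the topological index of the longitudinal Dirac operator of $X_\Lambda$ twisted by $E_U$. Define $\cT$ along the leaves as above. Connes' measured index theorem \cite{Co} then yields:

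\begin{cor}
Let $\tau$ be the trace on $C^*(G)$ defined by an invariant transverse measure, and let $C$ be the corresponding Ruelle--Sullivan current on $X_\Lambda$. For every elliptic $U\in I(\Lambda)$,
\[
 \tau(\Ind U)=\big\langle\ch(E_U)\Td(\cT),[C]\big\rangle .
\]
\end{cor}

\subsection{Manifolds with corners}

Let $G$ be a groupoid over a compact manifold with corners which restricts to the pair groupoid over the interior. The $b$-groupoid considered in \cite[Section 6]{LV} is of this kind. The compact operators on $L^2$ form an ideal $\cK$ of $C^*(G)$. Theorem \ref{thm:main} computes the image of $\Ind U$ in $K_0(C^*(G)/\cK)$. This class must vanish if $U$ is to be made invertible modulo $\cK$ by a perturbation in $C^*(G)$.

Suppose that $U$ is invertible modulo $\cK$, with inverse $U'$. By \eqref{eq:key}, the operator
\[
 \Theta\circ\big(\cB_0\oplus(D_{P'}+\varepsilon)^-\big)\circ(\Theta^{-1}\oplus U')
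\]
is a $C^*(G)$-compact perturbation of $\cB_1\oplus D_P^-$. It is invertible modulo $\cK$, and its Fredholm index is $-\operatorname{ind}U$. The Fredholm index of $U$ is thus reduced to that of a stabilized Dirac operator, with an explicit perturbation at the boundary. We do not evaluate the nonlocal contribution of this perturbation.

\subsection{A transformation with no invertible quantization}

Fourier integral operators can have indices which no pseudodifferential operator has. Let $G$ be the group $\RR\times\ZZ$, so that $K_0(C^*(G))=K^0(\RR\times S^1)=\ZZ$. All elliptic pseudodifferential $G$-operators have index $0$, since $K^0(A^*)=K^0(\RR)=0$. Consider
\[
 \Lambda=\{(0,1;\xi)\ ;\ \xi>0\}\cup\{(0,0;\xi)\ ;\ \xi<0\}.
\]
Here $X_\Lambda$ is a circle, and $P_\Lambda$ is the plane, on which $G$ acts by translations. The index of its Dirac operator is a generator of $K_0(C^*(G))$. By Theorem \ref{thm:main}, every elliptic $k\times k$ system attached to $\Lambda$ has index $\pm k$. In particular, none of them is invertible.

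\end{document}
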